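# Stein's method for steady-state expansions of all orders for $M/GI/n+M$ systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $M/GI/n$ and $M/GI/n+M$ queues in steady state in the Halfin–Whitt regime. The service time distribution belongs to a smooth class that contains all phase-type, lognormal and inverse Gaussian distributions. We prove that the stationary probability of each system size has a complete asymptotic expansion in powers of $1/\sqrt\lambda$, where $\lambda$ is the arrival rate. The leading term is the diffusion approximation, and adding $m$ corrections leaves an error of order $\lambda^{-(m+1)/2}$ in total variation. The delay probability and all moments have expansions of the same kind. For the $M/GI/n$ queue, this determines the constant term in the square-root staffing rule. The proof iterates Stein's method for an infinite-dimensional diffusion process with a nonsmooth drift.

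## 1. Introduction

The subject of this paper is the $M/GI/n+M$ system, a standard model of a large call center. Customers arrive according to a Poisson process with rate $\lambda$ and are served in order of arrival by $n$ servers. Service times are i.i.d. with distribution function $F$ and mean one. Each waiting customer abandons at rate $\alpha\ge0$, so $\alpha=0$ gives the $M/GI/n$ queue. Let $X(\infty)$ be the number of customers in the system in steady state. We work in the regime of Halfin and Whitt [19], where

$$n=\lambda+\beta\sqrt\lambda. \tag{1.1}$$

Theorem 1 provides functions $p_0,p_1,\dots$, independent of $\lambda$ and smooth on each side of the origin, such that for every $m$

$$\sqrt\lambda\,\mathbb P\big(X(\infty)=n+k\big)=\sum_{j=0}^m\lambda^{-j/2}\,p_j\Big(\frac k{\sqrt\lambda}\Big)+O\big(\lambda^{-(m+1)/2}\big). \tag{1.2}$$

The error is uniform in $k$ and decays faster than any power of $|k|/\sqrt\lambda$. The function $p_0$ is the density given by the diffusion approximation, and the other terms describe the error of that approximation to any algebraic order.

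Our starting point is the work of Braverman and Dai [7], which builds on Gurvich [17]. For phase-type service times and $\alpha>0$, they used Stein's method to bound the error of the diffusion approximation by $C/\sqrt\lambda$, for moments and in Wasserstein distance. Their result leaves two questions open. Can the error be identified and removed? Can the phase-type assumption be dropped?

On the first question, corrections have been derived from exact formulas for the Erlang-C, Erlang-A and $M/D/n$ models [20, 21, 26]. Braverman, Dai and Fang [8] obtained higher-order approximations by Stein's method for one-dimensional Markov chains, and [9] treats the $M/G/1$ queue. On the second, Reed [24] and Kaspi and Ramanan [22] proved process-level limits for general service times. Gamarnik and Goldberg [12] proved tightness of the stationary distributions. Convergence without a rate was proved by Gamarnik and Momčilović [13] for lattice service times with finite support, and by Aghajani and Ramanan [1, 2] for smooth ones. To our knowledge, even the first correction $p_1$ in (1.2) has not been established for general phase-type service times.

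The proof has four components. The first three correspond to parts of the framework in [7]. The idea of iterating Stein's equation to obtain an expansion is due to Barbour [4]; see [14] for mean-field models with smooth drift.

**Component 1.** The state is a pair $(x,z)$, where $x$ is the scaled system size and $z$ records the ages of the services in progress. Iteration requires a class of functions that is preserved when one solves the Poisson equation of the diffusion model. The Schauder estimates used in [7, 17] are not available, since $z$ is infinite dimensional. We absorb perturbations of $z$ into the Brownian motion that drives the arrivals, which bounds all derivatives in $z$. The Poisson equation then becomes an ordinary differential equation in $x$, and this gives all derivatives in $x$ on each side of zero. For convergence to equilibrium we use asymptotic coupling [18], which was applied to this queue in [1].

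**Component 2.** Higher derivatives of the solution jump at $x=0$, which obstructs a Taylor expansion of the generator of the queue. We subtract an explicit term so that the two smooth pieces of the solution agree at two adjacent system sizes. The queue moves by one customer at a time, so each transition then involves only one piece.

**Component 3.** We bound all moments, uniformly in $\lambda$. As in [10], we compare the system with its fluid equation. In place of the quadratic Lyapunov function of [11], we show that the rate of entry into service satisfies a strictly contracting convolution inequality.

**Component 4.** The first three components give expansions for piecewise smooth test functions. The balance equations bound all finite differences of the stationary probabilities, and interpolation then gives (1.2).

### 1.1. Notation

We write $\delta=1/\sqrt\lambda$, $\bar F=1-F$ and $x^\pm=\max(\pm x,0)$. The point mass at $a$ is $\epsilon_a$, and $\langle z,\varphi\rangle$ is the value of a measure or functional $z$ at $\varphi$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Convolution on $[0,\infty)$ is denoted by $*$. Constants $C$ may depend on $F$, $\alpha$, the interval $\mathcal I$ of Section 2.1, and the indices and test functions under discussion. They never depend on $\lambda$, $n$, $\beta$, time or the state.

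A function is *rapidly decreasing* if it is $O((1+|t|)^{-m})$ for every $m$. If a measure $\mu$ on $[0,\infty)$ has finite moments of all orders, then

$$\int_{[0,t]}(1+t-s)^{-m}\mu(ds)\le C(1+t)^{-m}, \tag{1.3}$$

because $1+t\le(1+s)(1+t-s)$.

### 1.2. Outline for Rest of Paper

Section 2 defines the models and the test functions, and Section 3 states the results. Section 4 describes the queue as a Markov process. Sections 5 and 6 develop the generator coupling and the bounds on finite differences. Section 7 proves the main results. The longer proofs of lemmas are in Appendix A.

## 2. Models

### 2.1. The $M/GI/n+M$ System

The following assumption is in force throughout.

**Assumption 1.** The distribution $F$ has mean one, $F(0)=0$, and:

1. $F\in C^\infty[0,\infty)$, and $|F^{(i)}|\le C_i\bar F$ for each $i\ge1$.
2. For each $m$, $(1+a')^m\bar F(a')\le C_m(1+a)^m\bar F(a)$ whenever $a\le a'$.
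3. $F'>0$ almost everywhere.

By part 1, $\bar F>0$ and the hazard rate $\nu=F'/\bar F$ is bounded, as is each of its derivatives. Part 2 implies that all moments are finite, and it holds whenever $a\nu(a)\to\infty$. Direct differentiation shows that lognormal and inverse Gaussian distributions satisfy the assumption.

For a phase-type distribution, $\bar F(a)=v^Te^{Ha}\mathbf 1$, where $v$ is a probability vector and $H$ is a transient generator. Part 1 holds because $v^Te^{Ha}\ge0$, part 2 because $\bar F(a+t)\le Ce^{-ct}\bar F(a)$, and part 3 because $F'$ is analytic. The three conditions are also preserved by finite mixtures.

Fix $\alpha\ge0$ and a nondegenerate compact interval $\mathcal I$, with $\mathcal I\subset(0,\infty)$ if $\alpha=0$. We call $(\lambda,n)$ *admissible* if $\lambda\ge1$, $n$ is a positive integer, and (1.1) holds with $\beta\in\mathcal I$.

The system regenerates when it empties, and the cycles have finite mean. For $\alpha=0$ this is classical [3, Chapter XII]. For $\alpha>0$ it follows by comparison with an infinite-server queue in which each customer stays for her patience time plus her service time. Each cycle contains an exponential idle period, so the system converges in total variation to its unique stationary distribution.

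### 2.2. The Space of Age Profiles

Let $\Phi$ be the set of smooth functions on $[0,\infty)$ each of whose derivatives grows at most polynomially. For integers $r,q\ge1$ and a linear functional $z$ on $\Phi$, define the Hilbert norms

$$\|\varphi\|_{r,q}^2=\sum_{i=0}^r\int_0^\infty\frac{\varphi^{(i)}(a)^2}{(1+a)^{2q}}\,da,\qquad |z|_{r,q}=\sup_{\|\varphi\|_{r,q}\le1}\langle z,\varphi\rangle. \tag{2.1}$$

The norm $|z|_{r,q}$ increases with $q$ and decreases with $r$. For $r\ge2$, let $\mathcal Z_r$ be the set of $z$ with $\langle z,1\rangle=0$ and $|z|_{r,q}<\infty$ for all $q$. Let $\mathcal Z=\bigcup_r\mathcal Z_r$. For $y=(x,z)\in\mathbb R\times\mathcal Z$, put

$$|y|_{r,q}=|x|+|z|_{r,q},\qquad V_{r,q}(y)=(1+|y|_{r,q})^q.$$

A service completion at age $a$ will move $z$ in the direction $\sigma_a=\epsilon_0-\epsilon_a$. By the Sobolev inequality, $a\mapsto\sigma_a$ has $r-1$ continuous derivatives in the norm $|\cdot|_{r,q}$, and

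$$|\partial_a^i\sigma_a|_{r,q}\le C(1+a)^q,\qquad i<r. \tag{2.2}$$

The age of a renewal process with lifetime distribution $F$ is a Markov process with generator

$$L\varphi(a)=\varphi'(a)+\nu(a)\big(\varphi(0)-\varphi(a)\big).$$

Let $S_t$ be its semigroup, $\gamma(da)=\bar F(a)\,da$ its stationary law, and $u=F'+F'*u$ the renewal density. Adjoints are marked with a star. We have $L^*\gamma=0$, $\langle\gamma,\nu\rangle=1$ and $|L^*z|_{r+1,q}\le C|z|_{r,q}$. Put $\ell=L^*\epsilon_0\in\mathcal Z_2$.

**Lemma 1.** *For all $r\ge2$, $q\ge1$, $m\ge0$ and $z\in\mathcal Z_r$,*

$$|S_t^*z|_{r,q}\le C(1+t)^{-m}|z|_{r,q+m}.$$

The proof is in Section A.1. Since $S_t\nu(0)=u(t)$, we have $u'(t)=\langle S_t^*\ell,\nu\rangle$. Hence $u'$ is rapidly decreasing.

### 2.3. Diffusion Model

Let $B$ be a standard Brownian motion. Let $W(ds,da)$ be an independent Gaussian white noise with intensity $ds\,dF(a)$, and write $W_t=W([0,t]\times[0,\infty))$. Set

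$$M^x_t=B_t-W_t,\qquad M^z_t=\int_0^t\!\!\int\sigma_a\,W(ds,da),$$

$$b(x,z)=-\beta-\alpha x^+-\langle z,\nu\rangle+\nu(0)x^-. \tag{2.3}$$

The diffusion model $Y_t=(x_t,z_t)$ solves

$$x_t=x_0+\int_0^tb(Y_s)\,ds+M^x_t, \tag{2.4}$$

$$z_t=S_t^*z_0+\zeta_t-\int_0^tx_s^-\,S_{t-s}^*\ell\,ds,\qquad \zeta_t=\int_0^tS^*_{t-s}\,dM^z_s. \tag{2.5}$$

Equation (2.5) is the mild form of $dz=L^*(z-x^-\epsilon_0)\,dt+dM^z$. By Lemma 1 and (2.2), $\zeta_t$ is Gaussian, with moments bounded uniformly in $t$ in each norm $|\cdot|_{r,q}$, $r\ge2$.

Put $\xi_t=\langle S_t^*z_0+\zeta_t,\nu\rangle$. Since $u(0)=\nu(0)$, equation (2.5) gives

$$b(Y_t)=-\beta-\alpha x_t^+-\xi_t+(u*x^-)'(t),\qquad (u*x^-)'=u(0)x^-+u'*x^-. \tag{2.6}$$

Thus (2.4) is a scalar Volterra equation with Lipschitz coefficients, and it has a unique solution on each sample path. It follows that $Y$ is a Markov process on each $\mathbb R\times\mathcal Z_r$. Write $P_th(y)=\mathbb E_yh(Y_t)$.

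Let $D$ denote differentiation in $z$, and let $D_\eta f=Df[\eta]$. With $\bar\sigma=\int\sigma_a\,dF(a)$, the generator of $Y$ is

$$Gf=\partial_x^2f+b\,\partial_xf-\partial_xD_{\bar\sigma}f+\mathcal Tf, \tag{2.7}$$

where

$$\mathcal Tf=Df[L^*(z-x^-\epsilon_0)]+\frac12\int D^2f[\sigma_a,\sigma_a]\,dF(a).$$

### 2.4. Test Functions

Our functions may depend on $\beta$, although we usually omit this argument. A function $g$ on $\mathcal I\times\mathbb R\times\mathcal Z$ belongs to $\mathcal S$ if two conditions hold. First, $g$ is $C^\infty$ when $z$ is restricted to any finite-dimensional subspace. Second, for all $r\ge2$ and $i,k,l\ge0$, there are $C$ and $q$ such that

$$\big|\partial_\beta^l\partial_x^iD^kg(y)[\eta_1,\dots,\eta_k]\big|\le C\,V_{r,q}(y)\prod_{j=1}^k|\eta_j|_{r,q}\qquad\text{for }z,\eta_1,\dots,\eta_k\in\mathcal Z_r. \tag{2.8}$$

A family is *bounded in* $\mathcal S$ if its members share these constants. Derivatives in $\beta$ and $z$ are called *tangential*.

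The class $\mathcal P$ consists of the piecewise smooth functions

$$h=h_+1_{\{x>0\}}+h_-1_{\{x\le0\}},\qquad h_\pm\in\mathcal S.$$

Differential operators act on each piece separately. The functions $1_{\{x>0\}}$, $(x^\pm)^k$ and $b$ belong to $\mathcal P$. Write $\nabla_a=-\partial_x+D_{\sigma_a}$.

**Lemma 2.** *Bounded families in $\mathcal S$ are preserved by products, bounded shifts of $x$, the operators $\partial_x$ and $D_\eta$, and the map $g\mapsto Dg[L^*z]$. They are also preserved by*

$$g\mapsto\big\langle\mu,\ a\mapsto\nu(a)\,(\nabla_a^kg)(x-\theta,z+\theta\sigma_a)\big\rangle,\qquad\mu\in\{\gamma,\epsilon_0,z\}, \tag{2.9}$$

*uniformly in $\theta\in[0,1]$. Differentiating (2.9) in $\theta$ replaces $k$ by $k+1$.*

*Proof.* By Taylor's formula and (2.8), each derivative of $g$ is Fréchet differentiable on $\mathbb R\times\mathcal Z_r$ in some norm $|\cdot|_{r,q}$, so the chain rule applies. Only the last two operations need comment. To check (2.8) at level $r$, use the bounds on $g$ at level $r+1$. For $Dg[L^*z]$, combine them with $|L^*z|_{r+1,q}\le C|z|_{r,q}$.

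For (2.9), the bound (2.2) shows that the function of $a$ and its first $r$ derivatives in $a$ are bounded by $V_{r,q}(y)$ times a polynomial in $a$. The same holds for its derivatives in $(\beta,x,z,\theta)$, with the factors $|\eta_j|_{r,q}$ included. These functions are therefore bounded in $\|\cdot\|_{r,q'}$ for large $q'$. This gives (2.8) and justifies differentiating under the pairing. ∎

## 3. Main Results

Let $\tilde X^{(\lambda)}(\infty)=\delta(X(\infty)-n)$.

**Theorem 1.** *For each $\beta\in\mathcal I$ there are continuous functions $p_0,p_1,\dots$ on $\mathbb R$, depending only on $(F,\alpha,\beta)$, with the following properties. Each $p_j$ is $C^\infty$ on $(-\infty,0]$ and on $[0,\infty)$, and is rapidly decreasing together with all its derivatives. For all integers $m,q\ge0$ there is a constant $C$ such that*

$$\Big|\sqrt\lambda\,\mathbb P\big(\tilde X^{(\lambda)}(\infty)=x\big)-\sum_{j=0}^m\lambda^{-j/2}p_j(x)\Big|\le\frac{C\,\lambda^{-(m+1)/2}}{(1+|x|)^q} \tag{3.1}$$

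*for all admissible $(\lambda,n)$ and all $x\in\delta\mathbb Z$. The function $p_0$ is the density of the limit in distribution of $x_t$ as $t\to\infty$.*

Summing (3.1) over $x$ gives an expansion in total variation with error $O(\lambda^{-(m+1)/2})$. The same error bound holds for the expectation of any function of polynomial growth, with no continuity assumed.

The second theorem concerns the full state $Y^{(\lambda)}=(\tilde X^{(\lambda)},Z^{(\lambda)})$, where $Z^{(\lambda)}$ is the scaled age profile defined in Section 4. Its coefficients involve the equilibrium mean $\pi(h)$ and the Poisson solution $f_h$ of Lemma 4, and the operators $G_i$ of Lemma 6.

**Theorem 2.** *For every $h\in\mathcal P$ and $m\ge0$ there is a constant $C$ such that*

$$\Big|\mathbb Eh(Y^{(\lambda)}(\infty))-\sum_{j=0}^m\lambda^{-j/2}c_j(h)\Big|\le C\lambda^{-(m+1)/2} \tag{3.2}$$

*for all admissible $(\lambda,n)$. The coefficients are $C^\infty$ functions of $\beta$, given by*

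$$c_0(h)=\pi(h),\qquad c_j(h)=-\sum_{i=1}^jc_{j-i}(G_if_h). \tag{3.3}$$

The choice $h=(x^+)^k$ expands the moments of the queue length. With $k=1$, it also expands the mean waiting time and the abandonment probability.

**Corollary 1.** *There are $C^\infty$ functions $w_j(\beta)$ such that, for every $m$ and uniformly over admissible $(\lambda,n)$, the delay probability satisfies*

$$\mathbb P(X(\infty)\ge n)=\sum_{j=0}^m\lambda^{-j/2}w_j(\beta)+O(\lambda^{-(m+1)/2}).$$

The next corollary extends the refined staffing rule of [21] beyond exponential service times.

**Corollary 2.** *Let $\alpha=0$ and $\beta_*>0$. Then $w_0'(\beta_*)<0$. As $\lambda\to\infty$, the least number of servers for which the delay probability is at most $w_0(\beta_*)$ equals*

$$\Big\lceil\lambda+\beta_*\sqrt\lambda-\frac{w_1(\beta_*)}{w_0'(\beta_*)}+O(\lambda^{-1/2})\Big\rceil.$$

**Remark 1.** The series are asymptotic, and we do not claim that they converge. The proofs use Poisson arrivals, exponential patience times and Assumption 1. In particular, deterministic and Pareto service times are not covered.

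## 4. Markov Representation

Following [22], let $A(t)$ be the sum of the point masses at the ages of the services in progress. Then $(X,A)$ is a Markov process. We assign age zero to idle servers and define

$$\tilde X^{(\lambda)}=\delta(X-n),\qquad Z^{(\lambda)}=\delta\big(A+(n-X)^+\epsilon_0-n\gamma\big)\in\mathcal Z_2.$$

When $Y^{(\lambda)}=(x,z)$, equation (1.1) gives

$$\delta^2A=(1+\beta\delta)\gamma+\delta(z-x^-\epsilon_0). \tag{4.1}$$

With this convention, arrivals and abandonments leave $z$ unchanged. A completion at age $a$ adds $\delta\sigma_a$ to $z$, whether or not anyone is waiting. Writing $\langle\partial^*A,\varphi\rangle=\langle A,\varphi'\rangle$, the generator is

$$\begin{aligned}G^{(\lambda)}g={}&\delta\,Dg[\partial^*A]+\lambda\big(g(x+\delta,z)-g\big)+\delta^{-1}\alpha x^+\big(g(x-\delta,z)-g\big)\\&+\int\nu(a)\big(g(x-\delta,z+\delta\sigma_a)-g\big)A(da),\end{aligned} \tag{4.2}$$

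where $g$ without arguments means $g(x,z)$.

In particular, $G^{(\lambda)}x=b$ and $G^{(\lambda)}\langle z,\varphi\rangle=\langle z-x^-\epsilon_0,L\varphi\rangle$. Hence $Y^{(\lambda)}$ satisfies (2.4)–(2.6) exactly, with $M^x$ and $M^z$ replaced by the compensated sums of its jumps. This lets us treat the queue and the diffusion model together in the proof of the next lemma, which is in Section A.2.

**Lemma 3.** *(a) For all $r\ge2$, $q,p\ge1$ and $m\ge0$, there are $C$ and $q'$ such that the diffusion model started at $y$ satisfies*

$$\big\||Y_t|_{r,q}\big\|_p\le C+C(1+t)^{-m}V_{r,q'}(y),\qquad t\ge0.$$

*(b) For every $q$ and all admissible $(\lambda,n)$, we have $\mathbb EV_{2,q}(Y^{(\lambda)}(\infty))\le C$. The stationary ages have finite moments of all orders.*

## 5. The Generator Coupling of Stein's Method

### 5.1. Poisson Equation

The next lemma shows that $\mathcal P$ is closed under solving the Poisson equation. Its proof is in Section A.3.

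**Lemma 4.** *Let $h\in\mathcal P$. The limit $\pi(h)=\lim_{t\to\infty}P_th(y)$ exists, does not depend on $y$, and is $C^\infty$ in $\beta$. The function*

$$f_h=-\int_0^\infty\big(P_th-\pi(h)\big)\,dt$$

*belongs to $\mathcal P$. Both $f_h$ and $\partial_xf_h$ are continuous across $x=0$, and*

$$Gf_h=h-\pi(h). \tag{5.1}$$

### 5.2. Generator Coupling

**Lemma 5.** *Let $g=g_11_{\{x>x_*\}}+g_21_{\{x\le x_*\}}$, where $g_1,g_2\in\mathcal S$ and $x_*\in\mathbb R$. Then*

$$\mathbb E\,G^{(\lambda)}g(Y^{(\lambda)}(\infty))=0. \tag{5.2}$$

*Proof.* Between jumps, $x$ is constant and $z$ is continuously differentiable in each norm $|\cdot|_{2,q}$. Therefore $g(Y^{(\lambda)}(t))-\int_0^tG^{(\lambda)}g(Y^{(\lambda)}(s))\,ds$ is a local martingale. For fixed $\lambda$, the function $g$, its derivative between jumps, its jump sizes and the jump rates are bounded by polynomials in the ages and in some $|y|_{2,q}$. By Lemma 3(b), the local martingale has integrable variation on bounded intervals in stationarity. Taking expectations gives (5.2). ∎

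### 5.3. Taylor Expansion

For $g\in\mathcal S$, Taylor's formula turns (4.2) into

$$\begin{aligned}G^{(\lambda)}g={}&Dg[L^*(z-x^-\epsilon_0)]+b\,\partial_xg\\&+\int_0^1(1-\theta)\Big\{\partial_x^2g(x+\theta\delta,z)+\delta\alpha x^+\partial_x^2g(x-\theta\delta,z)\\&\qquad+\big\langle\delta^2A,\ a\mapsto\nu(a)(\nabla_a^2g)(x-\theta\delta,z+\theta\delta\sigma_a)\big\rangle\Big\}\,d\theta.\end{aligned} \tag{5.3}$$

After we substitute (4.1), the right side is defined for all $y$ and all $\delta\in[0,1]$. At $\delta=0$ it equals $Gg$.

Let $G_\delta^+$ and $G^-_\delta$ be this expression with $(x^+,x^-)$ replaced by $(x,0)$ and by $(0,-x)$, respectively. By Lemma 2, the function $G^\pm_\delta g$ and each of its derivatives in $\delta$ are bounded in $\mathcal S$, uniformly over $\delta\in[0,1]$ and over $g$ in a bounded family.

**Lemma 6.** *Let $f\in\mathcal P$ be such that $f$ and $\partial_xf$ are continuous across $x=0$. There are functions $f^{(\lambda)}\in\mathcal P$, and functions $G_if\in\mathcal P$ that do not depend on $\lambda$, with the following property. For each $m$ there are $C$ and $q$ such that, on the state space of $Y^{(\lambda)}$,*

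$$\Big|G^{(\lambda)}f^{(\lambda)}-Gf-\sum_{i=1}^m\delta^iG_if\Big|\le C\delta^{m+1}V_{2,q}. \tag{5.4}$$

*Proof.* The difference $f_+-f_-$ and its $x$-derivative vanish at $x=0$. Hence

$$d_\delta(z):=\delta^{-2}(f_+-f_-)(\delta,z)=\int_0^1(1-\theta)\,\partial_x^2(f_+-f_-)(\theta\delta,z)\,d\theta.$$

This function is smooth in $\delta\in[0,1]$, with derivatives bounded in $\mathcal S$. Define

$$f^{(\lambda)}(x,z)=f(x,z)-\delta x^+d_\delta(z).$$

On the lattice $\delta\mathbb Z$, the function $f^{(\lambda)}$ equals $f_-$ for $x\le\delta$, and equals $f_+-\delta xd_\delta$ for $x\ge0$. A transition changes $x$ by $\pm\delta$, so we have the exact identity

$$G^{(\lambda)}f^{(\lambda)}=1_{\{x>0\}}\,G_\delta^+(f_+-\delta xd_\delta)+1_{\{x\le0\}}\,G_\delta^-f_-.$$

Both pieces are smooth in $\delta$, with derivatives bounded in $\mathcal S$, and the right side equals $Gf$ at $\delta=0$. Let $G_if$ be its $i$th Taylor coefficient at $\delta=0$. Taylor's theorem gives (5.4). ∎

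**Remark 2.** Let $\Delta(z)=\partial_x^2(f_+-f_-)(0,z)$. The first operator is

$$G_1f=\tfrac16\partial_x^3f+\tfrac16\!\int\!\nabla_a^3f\,dF(a)+\tfrac\alpha2x^+\partial_x^2f+\tfrac12\big\langle\beta\gamma+z-x^-\epsilon_0,\ a\mapsto\nu(a)\nabla_a^2f\big\rangle-\tfrac12 1_{\{x>0\}}G(x\Delta).$$

As a check, take exponential service times, $\alpha=1$, $\beta=0$ and $h=1_{\{x\le0\}}$. Then $X(\infty)$ is Poisson with mean $n$. We have $f_h''-xf_h'=h-\frac12$ and $G_1f_h=\frac12xf_h''-\frac12x^+$. Integration against the standard normal density gives $c_1(h)=(\frac16+\frac12)/\sqrt{2\pi}$. This recovers the classical formula $\mathbb P(X(\infty)\le n)=\frac12+\frac23(2\pi n)^{-1/2}+O(1/n)$.

## 6. Smoothness of the Stationary Distribution

Put $p^{(\lambda)}(x)=\delta^{-1}\mathbb P(\tilde X^{(\lambda)}(\infty)=x)$ for $x\in\delta\mathbb Z$. For a function $v$ on this lattice, let $\partial_\delta v(x)=(v(x+\delta)-v(x))/\delta$.

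**Lemma 7.** *For all $k,q\ge0$, we have $|\partial_\delta^kp^{(\lambda)}(x)|\le C(1+|x|)^{-q}$ whenever $x\ge0$ or $x+k\delta\le0$.*

*Proof.* For $g\in\mathcal S$, let

$$v_g(x)=\delta^{-1}\,\mathbb E\big[g(Y^{(\lambda)}(\infty));\ \tilde X^{(\lambda)}(\infty)=x\big],$$

so that $v_1=p^{(\lambda)}$. Define

$$g^\uparrow=g(x+\delta,z),\qquad g^\downarrow=\delta\alpha x^+g(x-\delta,z)+\big\langle\delta^2A,\ a\mapsto\nu(a)g(x-\delta,z+\delta\sigma_a)\big\rangle.$$

For $x_*\in\delta\mathbb Z$, equation (4.2) gives

$$G^{(\lambda)}(g1_{\{x>x_*\}})=1_{\{x>x_*\}}G^{(\lambda)}g+\lambda1_{\{x=x_*\}}g^\uparrow-\lambda1_{\{x=x_*+\delta\}}g^\downarrow. \tag{6.1}$$

First let $x_*\ge0$. In $g^\downarrow$, substitute (4.1) and replace $(x^+,x^-)$ by $(x,0)$. Put

$$g_1=(g^\uparrow-g)/\delta,\qquad g_2=(g^\downarrow-g)/\delta,\qquad g_3=G_\delta^+g.$$

If $g$ ranges over a bounded family, then so do $g_1,g_2,g_3$, uniformly in $\delta$. This follows from Lemma 2 and $\langle\gamma,\nu\rangle=1$. Taking expectations in (6.1) and using Lemma 5, we obtain

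$$\partial_\delta v_g(x)=v_{g_1}(x)-v_{g_2}(x+\delta)+\delta\sum_{x'>x}v_{g_3}(x'),\qquad x\ge0. \tag{6.2}$$

We claim that, for all $k$ and $q$ and every bounded family of functions $g$,

$$\delta\sum_{x\ge0}(1+x)^q\,|\partial_\delta^kv_g(x)|\le C.$$

For $k=0$ this is Lemma 3(b). For $k=1$ it follows from (6.2), using the weight $q+1$ to handle the last term. The difference quotient of that last term is $-v_{g_3}(x+\delta)$, so (6.2) gives the claim for all $k$ by induction.

Finally, $\partial_\delta^kv_1(x)=-\delta\sum_{x'\ge x}\partial_\delta^{k+1}v_1(x')$, which proves the lemma for $x\ge0$.

For $x+\delta\le0$, replace $(x^+,x^-)$ by $(0,-x)$ and take $g_3=G^-_\delta g$. By (5.2), identity (6.2) then holds with last term $-\delta\sum_{x'\le x}v_{g_3}(x')$. The rest of the argument is the same. ∎

## 7. Proofs of the Main Results

*Proof of Theorem 2.* Apply Lemma 6 to $f=f_h$ and take stationary expectations. Lemmas 3(b), 4 and 5 give

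$$\mathbb Eh(Y^{(\lambda)}(\infty))=\pi(h)-\sum_{i=1}^m\delta^i\,\mathbb EG_if_h(Y^{(\lambda)}(\infty))+O(\delta^{m+1}).$$

For $m=0$ this is (3.2). For $m\ge1$ we use induction on $m$. Since $G_if_h\in\mathcal P$, its expectation can be expanded to order $m-i$, and this gives (3.2) and (3.3). Each $c_j(h)$ is $\pi$ applied to a member of $\mathcal P$, so it is smooth in $\beta$. ∎

*Proof of Theorem 1.* We first make (3.2) uniform in the test function. Consider the Fréchet space $C_b^\infty(\mathbb R)\subset\mathcal P$. For fixed $\beta$, induction on $j$ shows that $c_j$ is a pointwise limit of a sequence of continuous linear functionals on this space. By the Banach–Steinhaus theorem, it is continuous. The same theorem, applied to the remainders in (3.2) divided by $\delta^{m+1}$, gives an integer $J=J(m)\ge m+1$ such that

$$\Big|\mathbb E\psi(\tilde X^{(\lambda)}(\infty))-\sum_{j=0}^m\delta^jc_j(\psi)\Big|\le C\delta^{m+1}\|\psi\|_{C^J} \tag{7.1}$$

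for all $\psi\in C_b^\infty(\mathbb R)$ and all admissible $(\lambda,n)$.

Fix $\beta$ and work on $[0,\infty)$. The negative half-line is treated in the same way, and all constants are uniform in $\beta$. Define

$$\|g\|_{C^K_q}=\max_{i\le K}\sup_{x\ge0}(1+x)^q|g^{(i)}(x)|,\qquad \|g\|_{-J}=\sup\Big\{\int\psi g:\ \psi\in C_c^\infty(0,\infty),\ \|\psi\|_{C^J}\le1\Big\}.$$

For $k<K$ and $0<\eta\le1$,

$$\|g\|_{C^k_0}\le C\eta^{-J-k-1}\|g\|_{-J}+C\eta^{K-k}\|g\|_{C^K_0}. \tag{7.2}$$

To see this, take $\varrho\in C_c^\infty(0,1)$ with integral one and with vanishing moments of orders $1,\dots,K$. For $i\le k$, Taylor's formula shows that $g^{(i)}(x)$ differs from $\int g^{(i)}(x+\eta s)\varrho(s)\,ds$ by at most the second term of (7.2). Integrating by parts $i$ times bounds this integral by the first term.

Next we interpolate $p^{(\lambda)}$. Given $K$, let $T_i$ be the polynomial of degree at most $K$ that agrees with $p^{(\lambda)}$ at $i\delta,\dots,(i+K)\delta$. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_i\chi(\cdot-i)=1$, and put

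$$\hat p_\delta(x)=\sum_{i\ge0}\chi(x/\delta-i)\,T_i(x).$$

Then $\hat p_\delta=p^{(\lambda)}$ on the nonnegative lattice points. Newton's formula and Lemma 7 show that, on $[i\delta,(i+1)\delta]$ and for $l\le K$,

$$|T_i^{(l)}|\le C(1+x)^{-q},\qquad|(T_{i+1}-T_i)^{(l)}|\le C\delta^{K+1-l}(1+x)^{-q}.$$

Hence $\|\hat p_\delta\|_{C^K_q}\le C$ for every $q$.

We now construct the $p_j$ by induction. Suppose that, for each $i<j$, all the norms $\|p_i\|_{C^K_q}$ are bounded and $c_i(\psi)=\int\psi p_i$ for $\psi\in C_c^\infty(0,\infty)$. Take $K\ge j+1$ and put

$$E_\delta=\delta^{-j}\Big(\hat p_\delta-\sum_{i<j}\delta^ip_i\Big).$$

For such $\psi$, the Euler–Maclaurin formula has no boundary terms. It shows that $\int\psi\hat p_\delta$ differs from $\mathbb E\psi(\tilde X^{(\lambda)}(\infty))$ by at most $C\delta^{j+1}\|\psi\|_{C^{j+1}}$. Thus (7.1) gives

$$\Big|\int\psi E_\delta-c_j(\psi)\Big|\le C\delta\|\psi\|_{C^J}, \tag{7.3}$$

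where $J=J(j)$ does not depend on $K$.

For fixed $\beta$, the admissible values of $\delta$ are asymptotic to $n^{-1/2}$. So for every small admissible $\delta$ there is an admissible $\delta'\in[\delta/4,\delta/2]$. The function $g=E_\delta-E_{\delta'}$ satisfies

$$\|g\|_{-J}\le C\delta,\qquad\|g\|_{C^K_q}\le C\delta^{-j}\quad\text{for every }q.$$

Given $k$, choose $\eta$ with $\eta^{J+k+1}=\delta^{1/2}$, and choose $K$ so large that $\eta^{K-k}\le\delta^{j+1}$. Then (7.2) gives $\|g\|_{C_0^k}\le C\delta^{1/2}$. A weighted geometric mean of this bound and the bound $\|g\|_{C^K_{q'}}\le C\delta^{-j}$, with $q'$ large, gives $\|g\|_{C^k_q}\le C\delta^{1/4}$ for every $q$.

Summing along the sequence $\delta,\delta',\delta'',\dots$ produces a limit $p_j$ with

$$\|E_\delta-p_j\|_{C^k_q}\le C\delta^{1/4}.$$

By (7.3), $p_j$ represents $c_j$, so it does not depend on $k$, $K$ or the sequence. This completes the induction.

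With $j=m+1$, the bound $\|E_\delta\|_{C_q^0}\le C$ is (3.1) for small $\delta$. For the remaining $\delta$, (3.1) follows from Lemma 7. Both half-lines give an expansion of $p^{(\lambda)}(0)$, so the two values of each $p_j(0)$ agree. Finally, summing (3.1) shows that $\int p_0=1$ and that $\int\psi p_0=\pi(\psi)=\lim_t\mathbb E_y\psi(x_t)$ for $\psi\in C_c^\infty(\mathbb R)$. ∎

*Proof of Corollary 1.* Lemma 5 with $g=x^+$ gives

$$\mathbb P(X(\infty)=n)=-\delta\,\mathbb E\big[b(Y^{(\lambda)}(\infty));\,X(\infty)>n\big].$$

Theorem 2 therefore gives the result, with $w_j=c_j(1_{\{x>0\}})-c_{j-1}(b1_{\{x>0\}})$ and $c_{-1}=0$. ∎

The last proof uses the following lemma, which is proved in Section A.4.

**Lemma 8.** *If $\alpha=0$, then $w_0'(\beta)<0$ for all $\beta>0$.*

*Proof of Corollary 2.* Put $\beta_1=-w_1(\beta_*)/w_0'(\beta_*)$. For small $\delta$, the derivative of $w_0+\delta w_1$ is negative and bounded away from zero near $\beta_*$. The value of this function at $\beta_*+\delta\beta_1$ is $w_0(\beta_*)+O(\delta^2)$.

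By Corollary 1, for $\beta$ near $\beta_*$ the target is met when $\beta\ge\beta_*+\delta\beta_1+C\delta^2$, and it is missed when $\beta\le\beta_*+\delta\beta_1-C\delta^2$. The delay probability is nonincreasing in $n$, by the Kiefer–Wolfowitz recursion [3, Chapter XII]. The result now follows from (1.1). ∎

## Appendix A. Proofs

### A.1. Proof of Lemma 1 (Renewal Estimate)

We first show that $u-1$ is rapidly decreasing. Let $k=\bar F-F'$, and let hats denote Laplace transforms. Then

$$1+\hat k(s)=(1+s)\,\frac{1-\widehat{F'}(s)}{s}.$$

This equals one at $s=0$ and has no zeros in $\operatorname{Re}s\ge0$.

We use Gelfand's theorem [16, Chapter 2, Section 4]. It states that if $1+\hat k$ has no zeros in this half-plane and $\int(1+t)^m|k|\,dt<\infty$, then the solution of $\rho+k+k*\rho=0$ satisfies $\int(1+t)^m|\rho|\,dt<\infty$. Here this holds for every $m$. The equation for $\rho$ and (1.3) then show that $\rho$ is rapidly decreasing. Since $1+\hat u=(1+1/s)(1+\hat\rho)$ and $\hat\rho(0)=0$, we get $u(t)-1=\rho(t)-\int_t^\infty\rho$, as required.

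Let $R_a(t)=\bar F(a+t)/\bar F(a)$. The derivatives of $\nu$ are bounded, so Assumption 1 gives, for all $i$ and $m$,

$$|\partial_a^iR_a(t)|+|\partial_a^iR_a'(t)|\le CR_a(t)\le C\Big(\frac{1+a}{1+a+t}\Big)^m. \tag{A.1}$$

The renewal density $u_a$ for initial age $a$ satisfies $u_a-1=-R_a'-R_a-R_a'*(u-1)$. Hence

$$|\partial_a^i(u_a(t)-1)|\le C(1+a)^m(1+t)^{-m}.$$

Conditioning on the last renewal before $t$ gives

$$S_t\varphi(a)-\langle\gamma,\varphi\rangle=R_a(t)\varphi(a+t)+\int_0^t(u_a(t-s)-1)\bar F(s)\varphi(s)\,ds-\int_t^\infty\bar F(s)\varphi(s)\,ds.$$

Each term on the right has $\|\cdot\|_{r,q+m}$ norm at most $C(1+t)^{-m}\|\varphi\|_{r,q}$. For the first term, use (A.1) with exponent $q+m$. For the others, use $\int(1+s)^m\bar F|\varphi|\,ds\le C\|\varphi\|_{r,q}$. Since $\langle z,1\rangle=0$, the lemma follows by duality. ∎

### A.2. Proof of Lemma 3 (Moment Bounds)

In this proof, $Y_t=(x_t,z_t)$ denotes either the diffusion model or the scaled queue, and we may assume $p\ge2$. We start the queue with $X(0)=n$ and with independent ages drawn from $\gamma$. Then $z_0$ is $\delta$ times a sum of $n$ centered i.i.d. vectors in a Hilbert space. Since $\delta^2n\le C$, all moments of $|z_0|_{r,q}$ are bounded. For the queue it suffices to prove bounds that are uniform in $t$, because these pass to the stationary law by truncation.

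**Step 1: the noise.** The expected number of services that a given server starts in a unit interval is at most $1+\sup\nu$. So its age $a(t)$ satisfies

$$\mathbb E(1+a(t))^q\le1+\int(1+a)^q\gamma(da)+(1+\sup\nu)\sum_{i\ge0}(2+i)^q\bar F(i)\le C.$$

By Minkowski's inequality, $\|\delta^2\langle A(t),(1+a)^q\rangle\|_p\le C$.

We use the Burkholder–Rosenthal inequality in Hilbert space [23],

$$\mathbb E\sup|M|^p\le C\,\mathbb E\langle M\rangle^{p/2}+C\,\mathbb E\sup|\Delta M|^p.$$

Completions occur at rate $\nu(a)A(s)(da)$ and contribute jumps $\delta S^*_{t-s}\sigma_a$ to $\zeta_t$. By Lemma 1, these jumps have norm at most $C\delta(1+t-s)^{-1}(1+a)^{q+1}$. We bound the $p$th power of the largest jump by the sum of the $p$th powers of all jumps. The martingale $M^x$ has jumps of size $\delta$, and $d\langle M^x\rangle\le C(1+\alpha x^+)\,dt$. It follows that

$$\big\||\zeta_t|_{r,q}\big\|_p\le C,\qquad\Big\|\int_0^te^{s-t}dM_s^x\Big\|_p\le C\Lambda, \tag{A.2}$$

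where $\Lambda=(1+\alpha\sup_t\|x_t^+\|_p)^{1/2}$ if $\alpha>0$, and $\Lambda=1$ if $\alpha=0$. The quantity $\Lambda$ is finite because, for $\alpha>0$, the queue length is dominated by that of an $M/M/\infty$ system. If $\alpha=0$, we also have

$$\Big\|\sup_{s\le s'\le t}|M_{s'}-M_s|\Big\|_p\le C\sqrt{1+t-s} \tag{A.3}$$

for $M=M^x$ and for $M=\langle M^z,\varphi\rangle$ with $\varphi\in\Phi$. For the diffusion model the noises are Gaussian, and (A.2) and (A.3) hold with $\Lambda=1$. Put

$$K_p(t)=\Lambda+(1+t)^{-m}\big\||Y_0|_{r,q+m}\big\|_p.$$

**Step 2: idle servers and ages.** Let

$$\omega_t=e^{-t}x_0+\int_0^te^{s-t}dM^x_s,\qquad\chi=x-\omega.$$

Then $\chi$ is absolutely continuous, $\chi_0=0$ and $\chi'=b(Y)+\omega$. By (2.6),

$$\chi'=-\alpha\chi^++(u*\chi^-)'+\phi,\qquad|\phi|\le|\beta|+|\xi|+C|\omega|+|u'|*|\omega|. \tag{A.4}$$

Lemma 1, (A.2) and (1.3) give $\|\phi_t\|_p\le CK_p(t)$.

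Define $\kappa=-(\chi^-+u*\chi^-)'$. It represents the centered rate of entry into service in the fluid equation (A.4). The renewal equation and an integration by parts give

$$\chi^-=-\bar F*\kappa,\qquad(u*\chi^-)'=-F'*\kappa.$$

Almost everywhere on $\{\chi<0\}$, equation (A.4) says that $\kappa=\phi$. Almost everywhere on $\{\chi\ge0\}$, both $\chi^-$ and its derivative vanish, so $\kappa=F'*\kappa$ and $\bar F*\kappa=0$. Therefore, for any $\vartheta>0$,

$$|\kappa|\le|\phi|+|F'-\vartheta\bar F|*|\kappa|. \tag{A.5}$$

The kernel has mass

$$\int|F'-\vartheta\bar F|=1-\vartheta+2\vartheta\int(\bar F-F'/\vartheta)^+.$$

The last integral tends to zero as $\vartheta\downarrow0$, because $F'>0$ almost everywhere. Fix $\vartheta$ so that the mass is less than one. The sum of the convolution powers of the kernel is then a finite measure with all moments finite. Iterating (A.5) and using (1.3), we get $\|\chi^-_t\|_p\le CK_p(t)$. By (2.5) and Lemma 1,

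$$\|x_t^-\|_p+\big\||z_t|_{r,q}\big\|_p\le CK_p(t). \tag{A.6}$$

**Step 3: the queue length when $\alpha>0$.** On $\{\chi>0\}$ we have $\chi'=-\alpha\chi+u'*\chi^-+\phi$. Hence

$$\chi^+\le e^{-\alpha\,\cdot}*\big(|u'|*\chi^-+|\phi|\big),$$

and so $\|x_t^+\|_p\le CK_p(t)$. This proves (a). For the queue it gives $\Lambda^2\le C\Lambda$, so $\Lambda\le C$, and (b) follows.

**Step 4: the queue length when $\alpha=0$.** The mean residual life $\varpi(a)=\int_0^\infty R_a(t)\,dt$ belongs to $\Phi$ by (A.1), and $L\varpi=\nu-1$. Thus

$$d\langle z,\varpi\rangle=\langle z-x^-\epsilon_0,\nu-1\rangle\,dt+d\langle M^z,\varpi\rangle. \tag{A.7}$$

Adding (2.4) gives

$$dx=(x^--\beta)\,dt+d\Gamma,\qquad\Gamma=M^x+\langle M^z,\varpi\rangle-\langle z,\varpi\rangle.$$

For integers $0\le i\le t$, let $\Theta_i$ be the supremum of $|\Gamma_t-\Gamma_s|$ over $s\ge0$ with $i\le t-s\le i+1$. Consider the last time before $t$ at which $x\le0$, if there is one. The jumps of $x$ are at most one, so

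$$x_t^+\le1+(x_0-\beta t/2)^++\max_i(\Theta_i-\beta i/2)^+.$$

By (A.3), (A.6) and (A.7), for every $p'\ge2$,

$$\|\Theta_i\|_{p'}\le C\sqrt{1+i}+CK_{p'}(t-i).$$

Take $p'=(m+2)p+4$. For $i\ge1$, we have $\mathbb E[((\Theta_i-\beta i/2)^+)^p]\le Ci^{p-p'}\mathbb E\Theta_i^{p'}$. Summing over $i$ and using $(1+i)(1+t-i)\ge1+t$, we obtain

$$\mathbb E\max_i\big((\Theta_i-\beta i/2)^+\big)^p\le C+C(1+t)^{-mp}\,\mathbb E(1+|Y_0|_{r,q+m})^{p'}.$$

Also $(x_0-\beta t/2)^+\le C(1+t)^{-m}(1+|x_0|)^{m+1}$. Together with (A.6), this proves (a) and (b). ∎

### A.3. Proof of Lemma 4 (Gradient Bounds)

Fix $r\ge2$, and omit it from the notation in Steps 1–3. Whenever we apply Girsanov's theorem, we shift $B$ and keep $W$ fixed.

**Step 1: tangential derivatives.** Let $\eta\in\mathcal Z_r$, $\beta+\theta\in\mathcal I$ and $w_s=\theta+\langle S_s^*\eta,\nu\rangle$. The process $(x_t,z_t+S_t^*\eta)$ solves (2.4)–(2.5) with parameter $\beta+\theta$, initial state $(x,z+\eta)$ and driving path $B+\int_0^\cdot w_s\,ds$. Hence

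$$P_th(\beta+\theta,x,z+\eta)=\mathbb E_y\Big[h(\beta+\theta,x_t,z_t+S_t^*\eta)\exp\Big(-\int_0^tw\,dB-\frac12\int_0^tw^2ds\Big)\Big]. \tag{A.8}$$

By Lemma 1, $\|w\|_{L^2[0,t]}\le|\theta|\sqrt t+C|\eta|_2$. The variable $x_t$ in (A.8) does not depend on $(\theta,\eta)$, so we may differentiate under the expectation. At $(\theta,\eta)=0$, the derivatives of the exponential are polynomials in Gaussian variables and their covariances. Hölder's inequality and Lemma 3(a) give, for some $q$ depending on $k$ and $l$,

$$\big|\partial_\beta^lD^kP_th(y)[\eta_1,\dots,\eta_k]\big|\le C(1+t)^{l/2}V_q(y)\prod_j|\eta_j|_q. \tag{A.9}$$

For $t>0$, these derivatives are continuous in $x$. Indeed, $Y_t$ is pathwise continuous in $x_0$ by Gronwall's inequality. The law of $x_t$ is absolutely continuous by Girsanov's theorem with localization, so $\mathbb P(x_t=0)=0$. Lemma 3(a) supplies uniform integrability.

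**Step 2: convergence to equilibrium.** We show that for every $m$ there are $C$ and $q'$ such that

$$|P_th(y)-P_th(0)|\le C(1+t)^{-m/2}V_{q'}(y). \tag{A.10}$$

Choose $q$ so that (A.9) holds for $l=0$ and $k\le1$. Choose $q_1\ge q+m+1$ so that $\sup_tP_tV_q\le CV_{q_1}$. By Lemma 3(a), there are $C_0$ and $q_2$ such that

$$\mathbb E_y|Y_T|_{q_1}\le C_0\big(1+V_{q_2}(y)/T\big),\qquad T\ge1.$$

Put $\mathcal B=\{|y|_{q_1}\le4C_0\}$ and $\mathcal B_T=\{V_{q_2}\le T\}$. From any point of $\mathcal B_T$, the process is in $\mathcal B$ at time $T$ with probability at least $1/2$.

Take $y,y'\in\mathcal B$, and let $Y$ start at $y$. With $\psi_t=(x'-x)(1-t)^+$, define

$$\tilde x_t=x_t+\psi_t,\qquad\tilde z_t=z_t+S_t^*(z'-z)-\int_0^t(\tilde x_s^--x_s^-)\,S_{t-s}^*\ell\,ds.$$

Then $\tilde Y=(\tilde x,\tilde z)$ solves (2.4)–(2.5) from $y'$, with $B$ replaced by $B+\int_0^\cdot v_s\,ds$, where $v=\psi'+b(Y)-b(\tilde Y)$. Since $|\tilde x^--x^-|\le|\psi|$, Lemma 1 gives the deterministic bounds

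$$\int_0^\infty v^2ds\le C_1,\qquad\tilde x_T=x_T,\qquad|\tilde z_T-z_T|_q\le CT^{-m}.$$

Let $\mathcal D=\exp(-\int_0^Tv\,dB-\frac12\int_0^Tv^2ds)$. Under the measure $\mathcal D\cdot\mathbb P$, the state $\tilde Y_T$ has the law of the process started at $y'$. By Chebyshev's inequality,

$$\mathbb E\min(1,\mathcal D)\ge c_*:=\tfrac12\exp\big(-C_1/2-\sqrt{2C_1}\big).$$

The law of $(Y_T,\tilde Y_T)$ under $\min(1,\mathcal D)\cdot\mathbb P$ has marginals dominated by the two transition laws, so it extends to a coupling of them. Under this coupling, with probability at least $c_*$, the $x$-coordinates agree and the $z$-coordinates are within $CT^{-m}$ of each other. The constant $c_*$ does not depend on $T$.

Suppose now that, for some $s$, some number $\omega\ge0$ and some function $e\ge0$,

$$|P_sh(y)-P_sh(y')|\le\omega+e(y)+e(y')\quad\text{for all }y,y'. \tag{A.11}$$

Use the coupling and (A.9) when $y,y'\in\mathcal B$, and use independent copies otherwise. This gives

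$$|P_{s+T}h(y)-P_{s+T}h(y')|\le\big(1-c_*1_{\{y,y'\in\mathcal B\}}\big)\omega+CT^{-m}+P_Te(y)+P_Te(y').$$

Now run independent copies for a further time $T$. We find that (A.11) holds at time $s+2T$, with $\omega$ and $e$ replaced by

$$(1-c_*/4)\,\omega+CT^{-m}\qquad\text{and}\qquad P_{2T}e+\omega1_{\mathcal B_T^c}.$$

At $s=0$, (A.11) holds with $\omega_0=T$ and $e_0=|h|1_{\{|h|>T/2\}}$. After $k$ iterations,

$$\omega_k\le(1-c_*/4)^kT+CT^{-m},\qquad e_k\le P_{2kT}e_0+CT\sum_{i<k}P_{2iT}1_{\mathcal B_T^c}.$$

Markov's inequality with a high moment and Lemma 3(a) give $e_k\le CkT^{-m-1}V_{q'}$. For large $t$, take $k=\lceil\sqrt t\rceil$ and $T=t/(2k)$ to obtain (A.10). For bounded $t$, (A.10) follows from (A.9).

**Step 3: construction of $f_h$.** We have

$$P_{t+s}h(y)-P_th(0)=\mathbb E_y\big[P_th(Y_s)-P_th(0)\big].$$

By (A.10) and Lemma 3(a), $P_th(y)$ therefore converges to a limit $\pi(h)$ that does not depend on $y$. Moreover, for each $m$ there is $q$ such that $|P_{t+s}h-P_th|\le C(1+t)^{-m}V_q$.

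Restrict $P_{t+s}h-P_th$, for $s\le1$, to the points $(\beta,x,z+\sum_j\theta_j\eta_j)$ with $\beta\in\mathcal I$, $|\theta_j|\le1$ and $|\eta_j|_q\le1$. On this box we have the interpolation inequality

$$\|g\|_{C^k}\le C\,\|g\|_{C^0}^{1/(k+1)}\,\|g\|_{C^{k+1}}^{k/(k+1)}.$$

By (A.9), the $C^{k+1}$ norm grows at most like a fixed power of $t$, whereas $m$ is arbitrary. Summing over unit time intervals, we see that every tangential derivative of $P_th$ converges faster than any power of $t$, with bounds of the form (2.8).

Thus $\pi(h)$ is smooth in $\beta$, and $f=f_h$ is well defined. All tangential derivatives of $f$ are continuous in $x$ and satisfy (2.8) with $i=0$. This holds for every $r\ge2$. By Fubini's theorem,

$$P_tf-f=\int_0^t\big(P_sh-\pi(h)\big)\,ds. \tag{A.12}$$

**Step 4: the equation in weak form.** Fix $\beta$, $z\in\mathcal Z_r$ and $\psi\in C_c^\infty(\mathbb R)$, and let $x$ range over the support of $\psi$. Put $N=B-W$ and $\hat x_t=x+N_t$. Define $\hat z_t$ by (2.5) with $\hat x$ in place of $x$, and let $\hat Y=(\hat x,\hat z)$.

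For $s\le1$, the drift $b(\hat Y_s)$ has uniformly Gaussian tails. So for small $t$, the stochastic exponential $\mathcal E_t$ of $\int b(\hat Y)\,dB$ is a martingale with bounded fourth moment, and

$$P_tf(y)=\mathbb E\big[\mathcal E_tf(\hat Y_t)\big].$$

Since $\|\mathcal E_sb(\hat Y_s)-b(y)\|_2=O(\sqrt s)$, we can write

$$\mathcal E_t=1+b(y)B_t+\varepsilon_t,\qquad\mathbb E\varepsilon_t=0,\qquad\|\varepsilon_t\|_2=O(t).$$

The identity $S_t^*\eta-\eta=\int_0^tS_s^*L^*\eta\,ds$ shows that, in every $L^p$ and every norm $|\cdot|_{r+2,q}$,

$$\hat z_t=z+M_t^z+tL^*(z-x^-\epsilon_0)+O(t^{3/2}).$$

We expand $f$ in $z$ only. The triple $(B_t,N_t,M_t^z)$ has the law of $\sqrt t\,(B_1,N_1,M_1^z)$, and the tangential derivatives of $f$ are continuous in $x$. Hence, in $L^2$,

$$f(\hat Y_t)=f(\hat x_t,z)+Df(\hat x_t,z)[M^z_t]+t\,Df(y)[L^*(z-x^-\epsilon_0)]+\tfrac12D^2f(y)[M^z_t,M^z_t]+o(t).$$

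Multiply by $\mathcal E_t$ and take expectations. We have $\mathbb E[\varepsilon_tf(\hat Y_t)]=\mathbb E[\varepsilon_t(f(\hat Y_t)-f(y))]=o(t)$. Also $\mathbb E[B_t\,Df(\hat x_t,z)[M_t^z]]=o(t)$, by continuity in $x$ and the independence of $B$ and $M^z$. Therefore

$$P_tf(y)=\mathbb Ef(x+N_t,z)+\mathbb E\,Df(x+N_t,z)[M^z_t]+b(y)\,\mathbb E[B_tf(x+N_t,z)]+t\,\mathcal Tf(y)+o(t).$$

The error is also $O(t)$ uniformly in $x$, so dominated convergence applies when we integrate in $x$.

Integrate against $\psi(x)$, and in the first three terms shift $x$ by $-N_t$. We have

$$\mathbb EN_t^2=2t,\qquad\mathbb E[N_tM_t^z]=-t\bar\sigma,\qquad\mathbb E[N_tB_t]=t,$$

and $\psi b$ is Lipschitz in $x$. Hence

$$\lim_{t\downarrow0}\frac1t\int\psi\,(P_tf-f)\,dx=\int\big(\psi''f+\psi'D_{\bar\sigma}f-\partial_x(\psi b)f+\psi\,\mathcal Tf\big)\,dx.$$

For $x\ne0$, we have $P_sh(y)\to h(y)$ as $s\downarrow0$. By (A.12), the same limit therefore equals $\int\psi\,(h-\pi(h))\,dx$. Thus, in the sense of distributions in $x$,

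$$\partial_x(\partial_xf+g_0)=g_1, \tag{A.13}$$

where

$$g_0=bf-D_{\bar\sigma}f,\qquad g_1=h-\pi(h)-\mathcal Tf+(\partial_xb)f.$$

**Step 5: derivatives in $x$.** Let $\mathcal P_k$ be the class of functions whose tangential derivatives of all orders have $k$ continuous $x$-derivatives on each closed half-line, with the bounds (2.8) for $i\le k$. By Step 3, $f\in\mathcal P_0$.

Suppose $f\in\mathcal P_k$. The functions $g_0$ and $g_1$ involve only tangential derivatives of $f$. The proof of Lemma 2 therefore shows that they belong to $\mathcal P_k$. Write $Ig(x,z)=\int_0^xg(s,z)\,ds$. By (A.13), the continuous function

$$H=f+Ig_0-I^2g_1$$

is affine in $x$. Its values at $x=0$ and $x=1$ satisfy all the tangential bounds, so $H\in\mathcal S$. Hence $f=H-Ig_0+I^2g_1\in\mathcal P_{k+1}$.

By induction, $f\in\mathcal P_k$ for every $k$. Since $g_0$ is continuous across zero, so is $\partial_xf$. On each side of zero, (A.13) is (5.1).

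It remains to extend the two pieces of $f$ to members of $\mathcal S$. Seeley's theorem [25] gives a linear operator that extends smooth functions from a half-line to the line. The extension has bounded support on the other half-line, and each $C^k$ norm there is controlled by the $C^k$ norm of the original function on a fixed bounded interval. Applied in the variable $x$, this operator commutes with tangential derivatives and preserves (2.8). ∎

### A.4. Proof of Lemma 8 (Slope of the Delay Probability)

Start the diffusion model at $y=0$. By (2.4) and (2.6),

$$x_t=\Xi_t-\beta t+(u*x^-)(t),\qquad\Xi_t=M_t^x-\int_0^t\xi_s\,ds.$$

Subtracting from this equation its convolution with $F'$ gives Reed's equation [24],

$$x_t=\eta_t-\beta\gamma([0,t])+(F'*x^+)(t),\qquad\eta=\Xi-F'*\Xi.$$

Here $\eta$ is a continuous centered Gaussian process that does not depend on $\beta$. The contribution of $B$ shows that $\operatorname{Var}\eta_t\ge\int_0^t\bar F^2$.

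Picard iteration shows that $x_t$ is jointly convex in $(\eta,\beta)$. Gaussian measures are log-concave [5], so $\mathbb P(x_t\le0)$ is a log-concave function of $\beta$. By Lemma 4, its limit $1-w_0(\beta)$ is also log-concave.

We need three further facts.

- Since $x_t\ge\eta_t-\beta$, we have $w_0>0$.
- Little's law gives $\mathbb E[\tilde X^{(\lambda)}(\infty)^-]=\beta$. Hence $\int x^-p_0\,dx=\beta>0$, and so $w_0<1$.
- Increasing $\beta$ by $\theta$ lowers $x_t$ by at least $\theta\gamma([0,t])$. Hence $w_0(\beta)\to0$ as $\beta\to\infty$.

Thus $\log(1-w_0)$ is finite, concave and negative, and it tends to zero at infinity. Its derivative must therefore be strictly positive everywhere. ∎
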